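\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Drude weight of the nearly isotropic spin 1/2 Heisenberg chain\\ at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe ansatz expression for the spin Drude weight of the easy plane antiferromagnetic Heisenberg chain is evaluated in closed form near the isotropic point. For $\Delta=\cos(\pi/\nu)$ we prove that it is fixed by the magnetic susceptibility, with a relative error $O(1/\nu)$ that is uniform in temperature. At every finite temperature it vanishes linearly in $1-\Delta$, with an explicit amplitude. At low temperatures it crosses over to the ground state value along the curve $1-\arctan(\sinh y)/\sinh y$, with $y\simeq(2/\nu)\ln(J/T)$. The whole ballistic profile of the spin correlations is also obtained.
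\end{abstract}
\maketitle

Spin transport in the Heisenberg chain changes character at the isotropic point. On the easy plane side part of the spin current never decays, and the conductivity contains a term $2\pi D\delta(\omega)$. In the ground state the Drude weight $D$ tends to $J/8$ as the anisotropy $\Delta$ tends to one \cite{ss}, while at nonzero temperature it is expected to disappear there. The question is how $D(\Delta,T)$ passes from one behavior to the other.

The starting point is the expression obtained by Zotos \cite{z} for $\Delta=\cos(\pi/\nu)$, $\nu$ integer, with the method of Fujimoto and Kawakami \cite{fk}. He solved the $\nu$ coupled string equations numerically for $\nu\le16$. The data indicated that $D$ vanishes at $\Delta=1$ for $T>0$, and that $D(0)-D(T)\propto T^{2/(\nu-1)}$ at low temperatures. The expression has since been recovered by other routes and extended to rational $\nu$ \cite{idn,uoks,ks}.

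Analytical results exist at the two ends of the temperature axis. The high temperature coefficient is known \cite{bfks,uoks} and equals the lower bound of Prosen and Ilievski \cite{pi}. Also at $T=\infty$, Takasan \cite{tak} has proved microscopic bounds that identify the scale $1-\Delta$ of ballistic spreading, up to arbitrarily small powers of time. At the other end, Urichuk, Sirker and Kl\"umper \cite{usk} derived the power law and its amplitude at fixed anisotropy. As the exponent tends to zero with $1/\nu$, their expansion applies near $\Delta=1$ only at temperatures exponentially small in $\nu$. A similar failure of two limits to commute has been noted in the sine-Gordon model \cite{ntk}. To our knowledge, no closed form is available between the two ends.

In this work we evaluate Zotos's expression near the isotropic point for all temperatures at once. Let $\chi(T)$ be the zero field susceptibility per site of the same chain, $v=(J\nu/2)\sin(\pi/\nu)$ the spinon velocity, and
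\begin{equation}
M(T)=\int_T^\infty\chi(T')\frac{dT'}{T'},\qquad y=\frac{2M}{(\nu-1)\chi}.
\end{equation}
We prove that
\begin{equation}
D=\frac{v^2\chi}{2}\,\Phi(y)\,[1+O(1/\nu)],\qquad
\Phi(y)=1-\frac{\arctan(\sinh y)}{\sinh y}.
\label{main}
\end{equation}
The error is at most $C/\nu$ for all integers $\nu\ge\nu_0$ and all $0<T<\infty$, with absolute constants $C$ and $\nu_0$. It is a relative error, so the formula remains accurate where $D$ is of order $1/\nu^2$.

The string equations and the expressions for $D$ and $\chi$ are taken as given, and (\ref{main}) is a theorem about their solution. The idea is to write the equations as an exactly solvable linear system with positive remainders. These remainders vary mainly near two kinks in rapidity space, which the strings that carry spin see through a kernel of width $\nu$.

\bigskip
We consider the infinite chain
\begin{equation}
H=J\sum_l\left(S^x_lS^x_{l+1}+S^y_lS^y_{l+1}+\Delta S^z_lS^z_{l+1}\right),\qquad J>0,
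\end{equation}
at temperature $T=1/\beta$. There are $\nu$ types of strings, with particle and hole densities $\rho_j,\rho_j^h$. Put $N=\nu-1$, $\eta_j=\rho_j^h/\rho_j$ and $n_j=1/(1+\eta_j)$. In zero field $\eta_\nu=1/\eta_N$, and the equations of Takahashi and Suzuki \cite{ts} read
\begin{equation}
\ln\eta_j=-\delta_{j1}U+s*\sum_{k=1}^NI_{jk}\ln(1+\eta_k),\qquad j=1,\dots,N.
\label{tba}
\end{equation}
Here $*$ is convolution in the rapidity $x$, and
\[
s=\tfrac14\sech z,\qquad U=e^t\sech z,\qquad z=x/c,\qquad c=2/\pi,\qquad t=\ln(\beta v).
\]
The nonzero entries of $I$ are $I_{j,j\pm1}=1$, except that $I_{N-1,N}=2$.

The Drude weight and the susceptibility are \cite{z,bfks,uoks}
\begin{equation}
D=\frac\beta2\sum_{j=1}^\nu\int dx\,\rho_j(1-n_j)\mu_j^2v_j^2,\qquad
\chi=\beta\sum_{j=1}^\nu\int dx\,\rho_j(1-n_j)\mu_j^2 .
\label{dchi}
\end{equation}
The dressed spin $\mu_j$ equals $\nu/2$ for $j=N,\nu$ and vanishes otherwise. These two strings have the same total density and velocity,
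\[
\rho_j+\rho_j^h=-\frac{\partial_\beta\ln\eta_N}{4v},\qquad
v_j=\frac{\partial_x\ln\eta_N}{2\pi\beta(\rho_j+\rho_j^h)} .
\]
With $a=c\,\partial_x\ln\eta_N$ and $b=-\partial_t\ln\eta_N$, equation (\ref{dchi}) becomes
\begin{equation}
\chi=\frac{\nu^2}{8v}\int dx\,n_N(1-n_N)\,b,\qquad
D=\frac{v^2\chi}{2}\int V^2\,d{\cal P}(V).
\label{dp}
\end{equation}
The probability measure ${\cal P}$ is the distribution of the reduced velocity $V=a/b$ under the weight $n_N(1-n_N)b\,dx$.

From now on $N$ is large. We write $f\lesssim g$ for $f\le Cg$ with an absolute constant $C$, and $f\asymp g$ if also $g\lesssim f$. A dot denotes $\partial_t$ and a prime $\partial_x$.

\bigskip
\noindent
Bounds on the solution:

Two sets of constants will be used,
\begin{equation}
\eta_j^\infty=(j+1)^2-1,\quad \eta_j^0=j^2-1\quad(j<N),\qquad
\eta_N^\infty=N,\quad\eta_N^0=N-1 .
\end{equation}
The first solves (\ref{tba}) for $U=0$. The second solves the equations with $j\ge2$ and describes the interior of the Fermi sea, where $\eta_1=0$. Define $u_j=\ln(\eta_j^\infty/\eta_j)$ and $F_j=\ln[(1+\eta_j^\infty)/(1+\eta_j)]$. Then $F_j$ is an increasing concave function of $u_j$, with slope $w_j=\eta_j/(1+\eta_j)<1$, and
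\begin{equation}
u_j=\delta_{j1}U+s*\sum_kI_{jk}F_k .
\label{u}
\end{equation}

The matrix $I$ is the folded adjacency matrix of the Dynkin diagram $D_\nu$, so its spectral radius is less than 2. As $\int s=1/2$, equation (\ref{u}) is a contraction in the $L^\infty$ and $L^1$ norms weighted by the Perron vector of $I$ (compare \cite{hr}). It has a unique bounded solution, which is integrable, even in $x$ and smooth in $x$ and $t$. Iteration from $u=0$ is monotone and gives $\eta_j^0\le\eta_j\le\eta_j^\infty$. Hence, in obvious notation, $w_j^0\le w_j\le w_j^\infty$. The first equation of (\ref{tba}) then gives $2e^{-U}\le\eta_1\le3e^{-U}$, so $w_1\asymp e^{-U}$.

Let $\partial_\pm=(\partial_t\mp c\,\partial_x)/2$, so that $\partial_\pm U=U(1\pm\tanh z)/2>0$. First derivatives of $u$ solve the linearized equation
\begin{equation}
\delta u_j=\delta_{j1}\,\delta U+s*\sum_kI_{jk}w_k\,\delta u_k ,
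\label{lin}
\end{equation}
whose Neumann series converges and preserves positivity. Therefore $\partial_\pm u_j>0$. Since $a=(\partial_+-\partial_-)u_N$ and $b=(\partial_++\partial_-)u_N$, we have $|a|<b$.

Finally, $1/\nu\le n_N\le1/N$. With $m(t)=\int u_N\,dx$, equation (\ref{dp}) gives, up to factors $1+O(1/\nu)$,
\begin{equation}
\chi\simeq\frac{\nu\dot m}{8v},\qquad M\simeq\frac{\nu m}{8v},\qquad
D\simeq\frac{v^2\chi}{2\dot m}\int\frac{a^2}{b}\,dx .
\label{red}
\end{equation}

\bigskip
\noindent
Exact linear representation:

Write $F_j=w_j^0u_j+g_j$. The remainder $g_j$ is nonnegative, and $\partial g_j=(w_j-w_j^0)\partial u_j$ for any first derivative. We use the Fourier transform $\hat f(q)=\int e^{iqx}f\,dx$, for which $\hat s=1/(2\cosh q)$. The linear recursion with constant weights is solved by the functions familiar from the high temperature expansion \cite{tbook}. We need the combination
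\[
\varphi_j=\sinh q\cosh jq-j^{-1}\cosh q\sinh jq .
\]
The addition formulas give $\varphi_1=0$ and
\begin{align*}
2\cosh q\;\varphi_j&=w_j^0(\varphi_{j-1}+\varphi_{j+1}),\qquad 1<j<N,\\
Z\equiv\cosh q\;\varphi_N-w_N^0\varphi_{N-1}&=w_N^0\sinh^2q\,\sinh Nq .
\end{align*}
Multiply the transform of the $j$th equation (\ref{u}) by $2\cosh q\,\varphi_j$ and sum over $j\ge2$. All $\hat u_j$ with $j<N$ cancel, leaving
\begin{equation}
u_N=\sum_{j=1}^N\Gamma_j*g_j,\qquad
\hat\Gamma_1=\frac{\varphi_2}{2Z},\quad
\hat\Gamma_j=\frac{\cosh q\;\varphi_j}{w_j^0Z}\ \ (1<j<N),\quad
\hat\Gamma_N=\frac{\varphi_{N-1}}{Z}.
\label{rep}
\end{equation}
The $\Gamma_j$ are nonnegative, since they are also given by the Neumann series with weights $w_j^0$. Their integrals are $\gamma_j=\hat\Gamma_j(0)\asymp j^2/N$. With $\theta=\pi/2N$, the first kernel is
\begin{equation}
\Gamma_1(x)=\frac{\sin2\theta}{4(N-1)(\cosh2\theta x+\cos2\theta)}\gtrsim N^{-2}\sech^2\theta x .
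\label{g1}
\end{equation}

We compare all the $\Gamma_j/\gamma_j$ with one probability density,
\[
K(x)=\frac\theta2\sech^2\theta x,\qquad \hat K(q)=\frac{Nq}{\sinh Nq},
\]
using the norm $\|f\|_*^2=N\int f^2\cosh^2\theta x\,dx$. It satisfies
\begin{equation}
\|f\|_1\lesssim\|f\|_*,\qquad
\|f*g\|_*\le2\|f\|_*\int|g|\cosh\theta x\,dx,\qquad
\|K^{(r)}\|_*\lesssim N^{-r}\quad(r\le3).
\label{norm}
\end{equation}
Differentiating the generating function of the Chebyshev polynomials $\sinh jq/\sinh q$ with respect to $\cosh q$ gives
\[
\frac{\varphi_j}{\sinh^3q}=\frac2j\sum_{r=0}^{j-2}(r+1)(j-1-r)\,e^{(j-2-2r)q}.
\]
Thus $\hat\Gamma_j/(\gamma_j\hat K)$ is an average of $\cosh rq$ over $0\le r\le j$, with positive weights. In particular $\int\Gamma_j\cosh\theta x\le\gamma_j\hat K(i\theta)=\pi\gamma_j/2$.

The transforms are analytic for $|{\rm Im}\,q|\le\theta$, and on the line $q=\xi+i\theta$ one has $|\sinh Nq|=\cosh N\xi$. There
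\begin{align*}
|\hat\Gamma_j/\gamma_j-\hat K|&\lesssim(j/N)^2\,|Nq|^3e^{-N|\xi|/2},&&j\le N/2,\\
|q\,\hat\Gamma_j/\gamma_j|&\lesssim N^{-1}(1+|q|)\,e^{-(N-j)|\xi|},&&N/2<j<N.
\end{align*}
The first bound follows from the average just described. The second follows from (\ref{rep}) and $|\coth q|\lesssim1+1/|q|\lesssim N$. Plancherel's formula on this line yields
\begin{equation}
\Big\|\frac{\Gamma_j}{\gamma_j}-K\Big\|_1\lesssim\frac{j^2}{N^2}\quad(j\le N),\qquad
\Big\|\frac{\Gamma_j'}{\gamma_j}-K'\Big\|_*\lesssim\frac{j^2}{N^3}\sqrt{\frac N{N-j}}\quad(j<N).
\label{ker}
\end{equation}
For $j>N/2$ the first of these inequalities is trivial.

\bigskip
\noindent
Position and width of the kinks:

Put $t_+=\max(t,0)$, $x_0=ct_+$ and $B=\min(1,e^t)$. The source $\sigma=w_1\partial_+U$ is comparable to $Ue^{-U}/(1+e^{-2z})$. Using $Ue^{-U}\le\min(U,1/U)$ we find
\begin{equation}
\sigma\lesssim Be^{-|z-t_+|}\ \text{ for all }z,\qquad
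\sigma\gtrsim B\ \text{ for }t_+\le z\le t_++1 .
\label{sig}
\end{equation}

For $\delta U\ge0$, the solution of (\ref{lin}) obeys $w_j\delta u_j\le\Lambda_j*(w_1\delta U)$, where the nonnegative measures $\Lambda_j$ solve $\Lambda_j=\delta_{j1}\delta(x)+w_j^\infty s*\sum_kI_{jk}\Lambda_k$. Substitution shows that
\begin{align*}
\hat\Lambda_j&=\frac{8\cosh q}{3\sinh\nu q}\Big[\frac{\cosh q\,\sinh(N-j)q}{j+1}+\sinh q\,\cosh(N-j)q\Big]\quad(j<N),\\
\hat\Lambda_N&=\frac{4\cosh q\,\sinh q}{3\sinh\nu q}.
\end{align*}
At $q=0$ these equal $8/[3(j+1)]$ and $4/(3\nu)$. At $q=i\theta$ they equal
\[
\frac83\Big[\frac{\cos\theta\cos j\theta}{j+1}+\sin\theta\sin j\theta\Big]
\qquad\text{and}\qquad\frac43\sin\theta .
\]
The latter numbers are positive, so they bound the Neumann series for $\int\Lambda_j\cosh\theta x$. For all $j\le N$ we obtain
\begin{equation}
\int\Lambda_j\lesssim1/j,\qquad\int\Lambda_j(\cosh\theta x-1)\lesssim j\theta^2 .
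\label{lam}
\end{equation}

Now let $P_j=\gamma_j\partial_+g_j=\gamma_j(1-w_j^0/w_j)\,w_j\partial_+u_j\ge0$. The factor $1-w_j^0/w_j$ is at most $2/j^3$ for $j<N$, and at most $1/N^2$ for $j=N$. Setting $p_j=j^{-2}$ for $j<N$ and $p_N=1/N$, equations (\ref{sig}) and (\ref{lam}) give
\begin{equation}
\int P_j\lesssim\frac BN\,p_j,\qquad
\int P_j\,[\cosh\theta(x-x_0)-1]\lesssim\frac BN\,p_j\,j^2\theta^2 .
\label{pj}
\end{equation}
Note that $\sum_jp_j\lesssim1$ and $\sum_jp_jj^2\lesssim N$.

Define $\psi=\sum_j\gamma_jg_j$ and $P=\sum_jP_j=\partial_+\psi$. The function $\psi$ is even and nonnegative, $\int\psi=m$ by (\ref{rep}), and
\begin{equation}
P(x)+P(-x)=\dot\psi,\qquad P(x)-P(-x)=-c\,\psi' .
\label{pp}
\end{equation}
So $\int P=\dot m/2$. Denoting averages with the normalized weight $P$ by $\langle\cdot\rangle$, the center of the right kink is exactly
\[
X=\langle x\rangle=c\,m/\dot m .
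\]
This is how the ratio $M/\chi$ enters. From (\ref{pj}), $P\ge\gamma_1\sigma$ and an integration over $t$,
\begin{equation}
\dot m\asymp B/N,\qquad X\asymp1+t_+ .
\label{mx}
\end{equation}

Summing (\ref{pj}) gives $\langle\cosh\theta(x-x_0)\rangle-1\lesssim1/N$. By Jensen's inequality the same bound holds for $\cosh\theta(X-x_0)-1$. As $\cosh(\alpha+\alpha')-1\le2(\cosh\alpha\cosh\alpha'-1)$, it follows that
\begin{equation}
\langle\cosh\theta(x-X)\rangle-1\lesssim1/N,\qquad\langle(x-X)^2\rangle\lesssim N .
\label{width}
\end{equation}
The kinks are thus much narrower than $K$.

We also need an upper bound on $\ddot m$. Applying $\partial_+\partial_-$ to (\ref{u}) gives (\ref{lin}) with source $\partial_+\partial_-U=\frac12U\sech^2z$, plus terms containing $(d^2F_k/du_k^2)\,\partial_+u_k\,\partial_-u_k$. These terms are negative and can be dropped. We have $\int w_1U\sech^2z\lesssim Be^{-2t_+}$, which for $t\ge0$ follows from $U\sech^2z=e^{-2t}U^3$ and $U^3e^{-U}\lesssim\min(U,1/U)$. Since $\int\partial_+\partial_-u_N=\ddot m/4$, equations (\ref{lam}) and (\ref{mx}) give
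\begin{equation}
\ddot m\le C\,\dot m\,e^{-2t_+}.
\label{mdd}
\end{equation}

\bigskip
\noindent
To leading order in $1/N$:

Replacing each kink by a point mass at $\pm X$ leads to
\begin{equation}
a_0=\frac{\dot m}2[K(x-X)-K(x+X)],\qquad b_0=\frac{\dot m}2[K(x-X)+K(x+X)].
\end{equation}
Put $y_0=2\theta X=2m/(N\dot m)$. By (\ref{red}), $y_0=y[1+O(1/\nu)]$. The variable
\[
\zeta=\frac2{\dot m}\int_0^xb_0=\frac{\sinh2\theta x}{\cosh2\theta x+\cosh y_0}
\]
is uniformly distributed on $(-1,1)$ under the weight $b_0\,dx/\dot m$, and
\begin{equation}
\frac{a_0}{b_0}=\frac{\sinh2\theta x\,\sinh y_0}{1+\cosh2\theta x\,\cosh y_0}
=\frac{\zeta\sinh y_0}{\sqrt{1+\zeta^2\sinh^2y_0}} .
\label{v0}
\end{equation}
Hence $|a_0/b_0|\le\tanh y_0$ and $\int a_0^2/b_0=\dot m\,\Phi(y_0)$. The function $\Phi$ behaves as $y^2/3$ at small $y$ and tends to one exponentially, so $d\ln\Phi/d\ln y$ is bounded. By (\ref{red}), equation (\ref{main}) therefore reduces to
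\begin{equation}
\int\frac{a^2}b\,dx=[1+O(1/N)]\int\frac{a_0^2}{b_0}\,dx .
\label{goal}
\end{equation}

By (\ref{rep}), $\partial_+u_N=\sum_j(\Gamma_j/\gamma_j)*P_j$. By (\ref{ker}) and (\ref{pj}), this differs from $K*P$ by $O(\dot m/N)$ in $L^1$. Next expand $K*P$ about the mean $X$. The linear term vanishes, so
\[
\|K*P-\tfrac12\dot mK(\cdot-X)\|_1\lesssim\dot m\,\|K''\|_1\langle(x-X)^2\rangle\lesssim\dot m/N .
\]
Together with the mirror image of these estimates, we have at all temperatures
\begin{equation}
\|a-a_0\|_1+\|b-b_0\|_1\lesssim\dot m/N .
\label{l1}
\end{equation}

\bigskip
\noindent
For $t\ge N$:

Here $y_0\gtrsim1$ by (\ref{mx}), so $\Phi(y_0)\gtrsim1$. On the convex cone $|a|\le b$ one has $|a^2/b-a_0^2/b_0|\le2|a-a_0|+|b-b_0|$. Thus (\ref{l1}) proves (\ref{goal}).

\bigskip
\noindent
For $t\le N$:

Here $\theta X\lesssim1$, and the same is true at all smaller $t$. The two kinks nearly cancel in $a$ when $y_0$ is small, so a sharper estimate is required.

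Let $\psi_0$ equal $\dot m/2c$ for $|x|\le X$ and zero otherwise. Then $a_0=-cK'*\psi_0$ and $\int\psi_0=m$. Integrating the second equation (\ref{pp}) shows that $0\le\psi\le\dot m/2c$. So $\psi-\psi_0$ is even, has zero integral, is nonpositive for $|x|<X$ and is nonnegative outside. Consequently $\psi-\psi_0=W''$, with
\[
W(x)=\int_{|x|}^\infty(x_1-|x|)(\psi-\psi_0)(x_1)\,dx_1\ge0,\qquad
\theta^2\!\int W\cosh\theta x=\int(\psi-\psi_0)\cosh\theta x\equiv E .
\]
Using (\ref{pp}), $\int\psi_0\cosh\theta x=\dot m\sinh(\theta X)/c\theta$ and $\dot X=c-X\ddot m/\dot m$, we find
\begin{equation}
\dot E=\dot m\,[\langle\cosh\theta x\rangle-\cosh\theta X]
+\frac{\ddot m}{c\theta}\,[\theta X\cosh\theta X-\sinh\theta X].
\end{equation}
The first term is $O(\dot m/N)$ by (\ref{width}), because $x-X$ has zero mean and $e^\alpha-1-\alpha\le2(\cosh\alpha-1)$. The second bracket is positive. By (\ref{mdd}) and (\ref{mx}), the second term is at most $C\dot m\,e^{-2t_+}\theta^2X^3\lesssim\dot m/N^2$. Integrating from $t=-\infty$, where $E$ vanishes, gives $E\lesssim m/N$. In the same way, (\ref{pj}) gives $\gamma_j\int g_j\cosh\theta x\lesssim p_jm$.

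Now differentiate (\ref{rep}), placing the derivative on the kernel for $j<N$ and on $g_N$ in the last term:
\begin{equation}
a-a_0=-cK'''*W-c\sum_{j<N}(\Gamma_j'-\gamma_jK')*g_j+(\Gamma_N-\gamma_NK)*[(w_N-w_N^0)a].
\end{equation}
By (\ref{norm}) and (\ref{ker}), and since $w_N-w_N^0\le N^{-2}$, the $\|\cdot\|_*$ norms of the three terms are bounded by constants times
\[
\frac{E}{N^3\theta^2}\lesssim\frac m{N^2},\qquad
\frac m{N^3}\sum_{j<N}\sqrt{\frac N{N-j}}\lesssim\frac m{N^2},\qquad
\frac{\|a\|_*}N .
\]
The norm $\|a\|_*$ is finite by (\ref{lam}), because $|a|<b=s*\dot F_{N-1}$. Also $\|a_0\|_*\lesssim m/N$. For large $N$ the third term can therefore be absorbed, and
\begin{equation}
\|a-a_0\|_*\lesssim m/N^2\asymp\dot m\,y_0/N .
\label{star}
\end{equation}

The denominator is controlled by the first string alone. From (\ref{rep}), (\ref{g1}) and (\ref{sig}),
\[
b\ge\Gamma_1*\sigma\gtrsim(\dot m/N)\sech^2\theta x\gtrsim b_0 .
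\]
With (\ref{star}) and (\ref{l1}) this gives
\[
\int\frac{(a-a_0)^2}b\lesssim\frac{\dot m\,y_0^2}{N^2},\qquad
\Big|\int\frac{a_0^2}b-\int\frac{a_0^2}{b_0}\Big|
\le\int\frac{a_0^2}{b_0^2}\,\frac{b_0}b\,|b-b_0|\lesssim\frac{\dot m\,y_0^2}N .
\]
In this range $\int a_0^2/b_0\asymp\dot m\,y_0^2$. The triangle inequality in $L^2(dx/b)$ now yields (\ref{goal}), which completes the proof of (\ref{main}).

\bigskip
The same estimates determine the whole velocity distribution. Let $f$ be any function with Lipschitz constant one, normalized by $f(0)=0$. Then
\[
|bf(a/b)-b_0f(a_0/b_0)|\le|a-a_0|+2|b-b_0|\tanh y_0 .
\]
By (\ref{l1}) and (\ref{star}), the right side integrates to $O(\dot m\tanh y_0/N)$ at all temperatures. The variation of $n_N(1-n_N)$ produces an error of the same order. So does replacing $y_0$ by $y$, since the derivative of the last expression in (\ref{v0}) with respect to $y_0$ has mean modulus $1/(1+\cosh y_0)$. We arrive at
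\begin{equation}
\int f\,d{\cal P}=\int_{-\tanh y}^{\tanh y}\frac{f(V)\,dV}{2\sinh y\,(1-V^2)^{3/2}}+O\Big(\frac{\tanh y}\nu\Big).
\label{dist}
\end{equation}

This has a simple interpretation. The spin is carried as if by relativistic particles with limiting speed $v$, whose momenta $V/\sqrt{1-V^2}$ are uniformly distributed between $\pm\sinh y$. In generalized hydrodynamics \cite{ds}, $T\chi\,{\cal P}$ is the profile of $\langle S^z_l(\tau)S^z_0\rangle$ on the rays $V=l/v\tau$. For $y\ll1$ it is flat, with fronts moving at speed $\pi JM/\nu\chi$. At $T=\infty$ this speed is $\pi J/\nu$, as for the domain wall solution of reference \cite{cdv}. For $y\gg1$ the profile collapses onto the two sound peaks of the Luttinger liquid.

The first consequence of (\ref{main}) concerns the isotropic limit at fixed temperature. By (\ref{mx}), $y\asymp(1+t_+)/\nu$ tends to zero. Using $\Phi\simeq y^2/3$ and $1-\Delta\simeq\pi^2/2\nu^2$,
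\begin{equation}
\lim_{\nu\to\infty}\frac D{1-\Delta}=\frac{J^2}{3\chi(T)}\Big[\int_T^\infty\chi(T')\frac{dT'}{T'}\Big]^2 .
\label{amp}
\end{equation}
On the right, $\chi$ is the susceptibility of the isotropic chain. Here we use that $\chi$ is continuous in $\Delta$ for $T>0$ \cite{ar}, and that the bound $\chi\lesssim\beta$ from (\ref{mx}) allows the limit to be taken under the integral. Thus the vanishing suggested in reference \cite{z} holds at every finite temperature, it is linear in $1-\Delta$, and its amplitude is a thermodynamic quantity.

In the high temperature limit, $\chi=(\beta/4)[1-\beta J/2+O(\beta^3)]$, and the right side of (\ref{amp}) becomes
\[
\frac{\beta J^2}{12}\Big[1+\frac{(\beta J)^2}{16}+O(\beta^3)\Big].
\]
The leading term agrees with the large $\nu$ limit of the known coefficient $D/\beta=(J^2/16)[1-(\nu/2\pi)\sin(2\pi/\nu)]$ \cite{bfks,pi,uoks}. This provides an independent check on the constants.

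The next consequence is a fully explicit form at low temperatures, for which we need $\chi$ uniformly in $\nu$. Each $g_j$ increases with $u_j$, so $\psi$ is bounded by its value $\bar\psi$ on the constant solution $\eta^0$. Equation (\ref{rep}) at $q=0$, applied to that solution, gives $\bar\psi=\ln[N/(N-1)]$. As $t\to\infty$ at fixed $N$ we have $\eta_1\to0$ pointwise. By dominated convergence in the Neumann series $\eta_j\to\eta_j^0$, so $\psi(0)\to\bar\psi$. Equation (\ref{pp}) and Chebyshev's inequality applied to (\ref{pj}) give, for $t\ge1$,
\[
0\le\dot m-2c\,\psi(0)=4\int_{-\infty}^0P\lesssim\frac1N\sum_jp_j\min(1,j^2/t^2)\lesssim\frac1{Nt}.
\]
Hence $\dot m\le2c\bar\psi+C/Nt$, and $\dot m\to2c\bar\psi$ as $t\to\infty$. Integrating (\ref{mdd}) from $t$ to $\infty$ gives the opposite bound $\dot m\ge2c\bar\psi-Ce^{-2t}/N$. Therefore
\[
\chi=\frac{1+O(1/\nu+1/t)}{\pi^2J}.
\]
Integrating this over $t$ to obtain $M$ and inserting both in (\ref{main}), we find for $L=\ln(J/T)\ge2$
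\begin{equation}
D=\frac J8\,\Phi\Big(\frac{2L}\nu\Big)\Big[1+O\Big(\frac1\nu+\frac{\ln L}L\Big)\Big].
\label{low}
\end{equation}

Equation (\ref{low}) holds however the limits $\nu\to\infty$ and $T\to0$ are taken. The Drude weight can approach any value between $0$ and $J/8$, according to the limit of $\sqrt{1-\Delta}\,\ln(J/T)$. For $1\ll L\ll\nu$ it follows a squared logarithm,
\begin{equation}
D\simeq\frac{J(1-\Delta)}{3\pi^2}\ln^2\frac JT .
\end{equation}
On the other side of the crossover, $\Phi(2L/\nu)\simeq1-\pi(T/J)^{2/\nu}$. The power law of references \cite{z,usk} is thus, at large $\nu$, the tail of the crossover function. Once this tail is smaller than our error term, the fixed anisotropy expansion of reference \cite{usk} is the appropriate description of $D(0)-D(T)$.

\bigskip
These results concern the Bethe ansatz expression (\ref{dchi}) at integer $\nu$. They do not justify the string construction itself, nor do they prove the monotonicity in temperature seen numerically in reference \cite{z}. We expect (\ref{main}) to hold for every rational $\nu$, because in the known high temperature coefficient the fractal variation is only of relative order $1-\Delta$. For those anisotropies the string equations contain couplings of both signs, so a proof would need a substitute for the positivity used here.

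\end{document}
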